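\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\dv}{\mathop{\rm div}}
\newcommand{\sym}{\mathop{\rm sym}}
\title{Local anisotropy of space on a rotating Earth: existence, size and measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bel and Molina estimated by two methods that space is anisotropic, at the level
$10^{-12}-10^{-13}$, in the frame co-moving with the Earth. We solve their
linearized problem for an arbitrary density. The Principal transformation of
their first method exists throughout a ball containing the body if and only if
the body is spherically symmetric and does not rotate. Their second method gives
a closed formula. To first order in the flattening its value at $45^\circ$ lies
between $3.30\times10^{-13}$ and $3.44\times10^{-13}$ for every stably
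stratified Earth whose flattening does not decrease outwards.

We then prove that in any stationary space-time the Michelson-Morley signal of an
elastic resonator of size $L$, turned about the vertical, is of order $L^2$, and
we obtain its coefficient. For a ball of fused silica at $45^\circ$ the signal is
$1.3\times10^{-17}(L/1\,{\rm m})^2$.
\end{abstract}

\section{Introduction}

An experiment of the Michelson-Morley type \cite{Michelson} compares the
round-trip speeds of light along two horizontal directions. We write
$\alpha=c_2-c_3$ for the southward speed minus the eastward one. Most analyses
look for a part of $\alpha$ that varies with sidereal time. We are concerned here
with the constant part, produced by the Earth itself. Brillet and Hall
\cite{Brillet} reported a signal fixed in the laboratory, of amplitude about
$2\times10^{-13}$, which they regarded as spurious. Three ways of computing such a
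signal have to be distinguished.

The first was proposed by Bel and Molina \cite{BM}. Round-trip times are given by
the quotient metric $\hat g$ of the co-moving frame, which is curved. Lengths are
assumed to be given by a flat metric $\bar g$, the Principal transform
\cite{Bel96} of $\hat g$. Using the exterior field only, they found
$\alpha=2.5\times10^{-12}$ at $45^\circ$.

The second, also due to \cite{BM}, takes for $\bar g$ the Euclidean metric of a
global system of quo-harmonic coordinates. For a homogeneous Earth it gave
$6.2\times10^{-13}$. The two methods were expected to agree for a model with a
continuous density. Bel \cite{Bel05} later gave a revised formula for the
homogeneous case, and wrote the general exterior solution with two constants left
to be found from the interior. Soler \cite{Soler} obtained a similar order of
magnitude from a different flat metric.

The third way postulates no flat metric and treats the apparatus as an elastic
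body. R\"atzel et al.\ \cite{Ratzel} found the shift of the frequency of a
non-rotating one-dimensional resonator by acceleration and curvature. Tartaglia
and Ruggiero \cite{TR} studied the effect of the angular momentum of the source
on the rays. The Newtonian tidal deformation is known for a ball \cite{Love} and
for a cylindrical resonator \cite{SL}. A rod, however, can lie unstrained in a
curved space, and a three-dimensional Euclidean body cannot. This was the reason
for introducing $\bar g$ in \cite{BM}. The elastic energy of such a misfit has
been studied in \cite{MS,KM}.

In this paper we work out each of the three predictions. Section 2 finds all the
bodies that admit a Principal transformation. The Earth is not among them,
whatever its density, so the two methods of \cite{BM} cannot be reconciled.

Section 3 solves the second method for an arbitrary density. For a stratified
Earth it gives optimal bounds, about four per cent apart at $45^\circ$.

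Section 4 gives the signal of a three-dimensional, non-linearly elastic apparatus
in an arbitrary stationary field, including the misfit and the Coriolis field. To
our knowledge the three theorems are new. The Conclusion compares them with one
another and with the experiment of Herrmann et al.\ \cite{Herrmann}.

\section{The anisotropy of space: A local approach.}

We put $c=G=1$. Let $\rho\ge0$ be a bounded density of mass $M>0$, which vanishes
for $r>R$, the origin being its center of mass. We use its potential and its
superpotential \cite{CL}:
\begin{equation}\label{pot}
U=\int\frac{\rho(x')}{|x-x'|}\,d^3x',\qquad
\chi=\int\rho(x')\,|x-x'|\,d^3x',\qquad \triangle\chi=2U .
\end{equation}
Their Hessian matrices are denoted by $K=\nabla^2U$ and $H=\nabla^2\chi$. The
matrix $H$ is continuous. We assume only that $K$ is bounded, which covers both
the ${\cal C}^2$ models and the homogeneous model of \cite{BM}. Equations
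containing $K$ are meant almost everywhere.

The body rotates with angular velocity $\Omega$ about the unit vector $k$. We set
\[
v=k\times x,\qquad \varpi=|v|,\qquad \Pi=\delta-kk ,
\]
where juxtaposition of vectors means tensor product. To first order in $\rho$ and
$\Omega^2$, the quotient metric \cite{BM} and its Ricci tensor are:
\begin{equation}\label{ghat}
\hat g=(1+2U)\delta+\Omega^2vv,\qquad
\hat R=-K-\triangle U\,\delta-3\Omega^2\Pi .
\end{equation}

A Principal transform of $\hat g$ is a metric $\bar g=\hat g-\gamma$ which is
flat, satisfies the quo-harmonic condition
$(\bar\Gamma^i_{jk}-\hat\Gamma^i_{jk})\hat g^{jk}=0$, and is diagonal in an
orthonormal eigenframe of $\hat R$. As in \cite{BM}, $\gamma$ is of first order.
We work on a ball $D=\{r<R'\}$, with any $R'>R$.

Flatness means that $\bar g=\delta-2\sym\nabla\zeta$ for some vector field
$\zeta$. The quo-harmonic condition reads
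\begin{equation}\label{gauge}
\dv\gamma=\tfrac12\nabla\tr\gamma ,\qquad\hbox{that is,}\qquad
\triangle\zeta=\nabla U+2\Omega^2\Pi x .
\end{equation}
Its general solution is
$\zeta=\frac12\nabla\chi+\frac14\Omega^2\varpi^2\Pi x+\eta$, where $\eta$ is
harmonic in $D$. Since $vv+(\Pi x)(\Pi x)=\varpi^2\Pi$, we get:
\begin{equation}\label{gamma}
\gamma=2U\delta+H+P,\qquad P=\tfrac32\Omega^2\varpi^2\Pi+2\sym\nabla\eta .
\end{equation}
Notice that
\begin{equation}\label{Peq}
\triangle P=6\Omega^2\Pi,\qquad \dv P=\tfrac12\nabla\tr P .
\end{equation}
The remaining condition says that $\gamma$ and $\hat R$ commute:
\begin{equation}\label{comm}
[\,H+P,\;K-3\Omega^2kk\,]=0 .
\end{equation}

\begin{theorem}
In the linear approximation a Principal transform exists on $D$ if and only if
$\Omega=0$ and $\rho$ is spherically symmetric. It is then unique up to a
constant factor.
\end{theorem}

No symmetry is assumed, and no condition is imposed on the boundary of $D$. If
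$\Omega=0$ and $\rho$ is spherical, then $H$ and $K$ are combinations of $\delta$
and $nn$, where $n=x/r$, and $\eta=0$ solves (\ref{comm}). We prove the converse
in five steps.

\medskip
i) {\it The condition splits.} For $r>R$ we have the multipole series
\begin{equation}\label{series}
\chi=\sum_{\ell\ge0}\left(Y_\ell(n)\,r^{1-\ell}+Z_\ell(n)\,r^{-1-\ell}\right),
\qquad U=\sum_{\ell\ge0}(1-2\ell)\,Y_\ell(n)\,r^{-1-\ell},
\end{equation}
where $Y_\ell$ and $Z_\ell$ are spherical harmonics of degree $\ell$. Here
$Y_0=M$ and $Y_1=0$, and we write $Z_0=Ms$. In $D$ we have
$P=\sum_{d\ge0}P_d$, where $P_d$ is a homogeneous polynomial of degree $d$.

For fixed $n$ the three series for $H$, $K$ and $P$ converge for complex $r$ with
$R<|r|<R'$. Hence (\ref{comm}) holds in this annulus. The substitution
$(r,n)\to(-r,-n)$ leaves $P$ unchanged and reverses the signs of $H$ and $K$. The
even and odd parts of (\ref{comm}) therefore vanish separately. The even part is
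$[H,K]=3\Omega^2[P,kk]$. Its left-hand side contains only negative powers of $r$,
and its right-hand side contains none. Thus for $R<r<R'$:
\begin{equation}\label{split}
[H,K]=0,\qquad \Omega^2[P,kk]=0,\qquad [P,K]=3\Omega^2[H,kk].
\end{equation}
By analyticity the first equation holds for all $r>R$, and the second in all
of $D$.

\medskip
ii) {\it The exterior field is spherical.} Write $Hn=H_{nn}n+H_\perp$, let $H_T$
be the block of $H$ tangent to the sphere, and do the same for $K$. The tangential
part of $[H,K]n=0$ is:
\begin{equation}\label{star}
(H_{nn}-H_T)K_\perp=(K_{nn}-K_T)H_\perp .
\end{equation}
If $\nabla_S$ is the gradient on the unit sphere, then
$H_\perp=\partial_r(r^{-1}\nabla_S\chi)$ and
$K_\perp=\partial_r(r^{-1}\nabla_SU)$.

Suppose that $\chi$ is not spherical for $r>R$. Let
$r^{1-m}(Y_m+Z_{m-2})$, with $m\ge2$, be the first homogeneous term of
(\ref{series}) that depends on $n$. The leading terms at infinity are:
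\begin{align*}
H_{nn}-H_T&\sim-Mr^{-1}, & H_\perp&\sim-m\,r^{-1-m}\,\nabla_S(Y_m+Z_{m-2}),\\
K_{nn}-K_T&\sim3Mr^{-3}, & K_\perp&\sim(m+2)(2m-1)\,r^{-3-m}\,\nabla_SY_m .
\end{align*}
The coefficient of $r^{-4-m}$ in (\ref{star}) gives
\begin{equation}\label{obstruction}
2(m^2-1)\,\nabla_SY_m=3m\,\nabla_SZ_{m-2}.
\end{equation}
The two harmonics have different degrees, so both sides vanish. This contradicts
the choice of $m$. Hence $U=M/r$ and $\chi=M(r+s/r)$ for $r>R$. Up to multiples
of $\delta$ we then have
\[
K=3Mr^{-3}\,nn,\qquad H=-Mr^{-3}(r^2-3s)\,nn ,
\]
and the third equation (\ref{split}) becomes:
\begin{equation}\label{Px}
[\,P-\Omega^2(r^2-3s)\,kk,\;xx\,]=0 .
\end{equation}
By analyticity this holds in all of $D$, and so it holds degree by degree.

\medskip
iii) {\it The body does not rotate.} Suppose that $\Omega\ne0$. By (\ref{split})
and (\ref{Px}), both $k$ and $x$ are eigenvectors of the symmetric matrix
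$Q=P_2-\Omega^2r^2kk$. For generic $x$ they are independent and not orthogonal.
They therefore share the eigenvalue $f=k\cdot Qk$, which is a quadratic form in
$x$, and $Q=f\delta+b\,vv$. With $k$ along the third axis, both $b\,(x^1)^2$ and
$b\,(x^2)^2$ are quadratic polynomials, so $b$ is a constant. The first equation
(\ref{Peq}) becomes
\[
6\Omega^2kk+\triangle f\,\delta+2b\,\Pi=6\Omega^2\Pi ,
\]
whence $\triangle f=-6\Omega^2$ and $b=6\Omega^2$. It follows that
\[
\dv\dv P_2=2\Omega^2+\triangle f-2b=-16\Omega^2 .
\]
But (\ref{Peq}) gives $\dv\dv P_2=\frac12\tr\triangle P_2=6\Omega^2$. Hence
$\Omega=0$.

\medskip
iv) {\it $P$ is a constant multiple of $\delta$.} Now (\ref{Px}) says that
$P_d\,x=\phi\,x$, where $\phi$ is a homogeneous polynomial of degree $d$. For
$d=0$ this means that $P_0$ is a multiple of $\delta$. Let $d\ge1$. Taking the
divergence and the Laplacian, and using (\ref{Peq}), we find:
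\[
\tfrac12(d+2)\tr P_d=(d+3)\,\phi,\qquad
\nabla\tr P_d=x\,\triangle\phi+2\nabla\phi .
\]
Since $\tr P_d$ is harmonic, the first equation shows that $\phi$ is harmonic. The
second then gives $\tr P_d=2\phi$, and the first gives $\phi=0$. If $\eta'$ is the
part of $\eta$ of degree $d+1$, we obtain
\[
0=P_d\,x=d\,\eta'+\nabla(x\cdot\eta').
\]
The scalar product with $x$ yields $x\cdot\eta'=0$, and so $\eta'=0$. This proves
the uniqueness statement. It also shows that $[H,K]=0$ inside the body.

\medskip
v) {\it The interior is spherical.} Let $r_0\le R$ be the least radius outside
which $\chi$ is spherically symmetric, and suppose that $r_0>0$. The density
$\rho=-\triangle^2\chi/8\pi$ is spherical for $r>r_0$. There must be some mass in
$r<r_0$, since otherwise $\rho$ and $\chi$ would be spherical everywhere.

For $r\ge r_0$ the function $\chi$ equals its spherical mean. The spherical mean of
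$|x-x'|$ is $r+r'^2/3r$ if $r'<r$, and $r'+r^2/3r'$ if $r'>r$. On the sphere
$r=r_0$ we thus have:
\[
H_{nn}-H_T=-\frac1{r_0}\int_{r'<r_0}\rho\left(1-\frac{r'^2}{r_0^2}\right)d^3x'\ne0 .
\]
By continuity $H_{nn}-H_T$ has a bounded inverse in a shell $0<r_1\le r\le r_0$.
As $K$ is bounded, (\ref{star}) gives $|K_\perp|\le C|H_\perp|$ there.

Introduce the vector fields
\[
j=x\times\nabla\chi,\qquad p=(r\partial_r-1)j=x\times Hx,\qquad
q=\triangle j=2\,x\times\nabla U .
\]
They vanish for $r>r_0$. The field $q$ is Lipschitz, and $p$ has square integrable
second derivatives. We have $(r\partial_r-1)q=2\,x\times Kx$ and
$\triangle p=(r\partial_r+1)q$. Therefore for $r>r_1$:
\begin{equation}\label{ineq}
|(r\partial_r-1)q|\le C|p|,\qquad |r^2\triangle p|\le C(|p|+|q|).
\end{equation}

We now use Carleman's method of weights \cite{Carleman}. Put $t=\log r$, and let
$\|F\|_\tau$ be the norm of $r^\tau F$ in $L^2(dt\,dn)$, where $\tau$ is half an
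odd positive integer. On harmonics of degree $\ell$ we have
$r^2\triangle=(\partial_t-\ell)(\partial_t+\ell+1)$. The weight replaces
$\partial_t$ by $\partial_t-\tau$. Since
$(\tau+\ell)\,|\tau-\ell-1|\ge\tau/2$, the Fourier transform in $t$ gives
\[
\|r^2\triangle F\|_\tau\ge\tfrac12\tau\|F\|_\tau,\qquad
\|(r\partial_r-1)F\|_\tau\ge\tau\|F\|_\tau ,
\]
for every $F$ with compact support away from the origin.

Choose $r_2$ with $r_1<r_2<r_0$, and a smooth function $\xi(r)$ equal to $0$ for
$r\le r_1$ and to $1$ for $r\ge r_2$. Apply the first estimate to $\xi p$ and the
second to $\xi q$. The terms with derivatives of $\xi$ are supported in $r\le r_2$,
so (\ref{ineq}) yields
\[
\tau\left(\|\xi p\|_\tau+\|\xi q\|_\tau\right)\le
C\left(\|\xi p\|_\tau+\|\xi q\|_\tau\right)+Cr_2^\tau ,
\]
with $C$ independent of $\tau$. Thus $r_2^{-\tau}\|\xi p\|_\tau$ remains bounded as
$\tau\to\infty$, which forces $p=0$ for $r>r_2$. There $j$ solves
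$(r\partial_r-1)j=0$ and vanishes beyond $r_0$, so $j=0$. Hence $\chi$ is
spherical for $r>r_2$, against the definition of $r_0$. We conclude that $r_0=0$,
and Theorem 1 is proved.

\medskip
In \cite{BM} the principal directions are computed only to first order in the
quadrupole coefficient $J_2$ and in $\Omega^2$. The obstruction is already present
there. Step i) applies order by order, and (\ref{obstruction}) with $m=2$ requires
$Y_2=0$, that is, $J_2=0$. Indeed, far from the body the distinguished eigenvector
of $K$ makes with the radius the angle $-4J_2(R/r)^2\sin\theta\cos\theta$, where
$\theta$ is the colatitude. For $H$ the angle is half as large, whatever the
density. The exterior solution of \cite{BM} therefore cannot be continued to any
interior model.

\section{The anisotropy of space: A global approach.}

The second method drops condition (\ref{comm}). It requires the gradient of the
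gravitational part of $\zeta$ to vanish at infinity, and it takes
$\frac14\Omega^2\varpi^2\Pi x$ for the rotational part. Since $H\to0$ at infinity,
Liouville's theorem makes $\eta$ constant in (\ref{gamma}).

The speed of light along a unit vector $e$ is defined as
$d\bar s/d\hat s=1-\frac12\gamma(e,e)$ \cite{Bel05}. Let $e_2$ and $e_3$ be the
horizontal unit vectors pointing south and east. With $m=(x-x')/|x-x'|$ we have
$H=\int\rho\,(\delta-mm)\,|x-x'|^{-1}d^3x'$. For any density we thus obtain:
\begin{equation}\label{general}
\alpha=\frac12\int\rho(x')\,\frac{(m\cdot e_2)^2-(m\cdot e_3)^2}{|x-x'|}\,d^3x'
+\frac34\,\Omega^2\varpi^2(k\cdot e_2)^2 .
\end{equation}

We shall call the Earth {\it stratified} if its density is constant on nested
spheroids
\[
r=a\left(1-\tfrac23\,\epsilon(a)\,{\cal P}_2(\cos\theta)\right),\qquad 0<a\le R,
\]
where ${\cal P}_2$ is the Legendre polynomial, the density $\rho(a)$ does not
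increase with $a$, and the flattening $\epsilon(a)>0$ does not decrease.
Discontinuities of the density are allowed. Hydrostatic models have these
properties \cite{Jeffreys}. We treat $\epsilon$ and $\Omega^2R^3/M$ as small
quantities of the same order, and we denote the moment of inertia by $I$.

\begin{theorem}
On the surface of a stratified Earth, to first order in the flattening,
\begin{equation}\label{alphaq}
\alpha=\frac34\,\Omega^2R^2\sin^4\theta
-\frac{MJ_2}{2R}\left(1-\frac37\kappa\right)\sin^2\theta,
\qquad \frac{5I}{2MR^2}\le\kappa\le1 .
\end{equation}
For given $M$, $R$, $J_2$ and $I$ neither bound on $\kappa$ can be improved.
\end{theorem}

To prove this we define $\kappa$ by:
\[
\int\rho\,r^2{\cal P}_2\,d^3x=-MJ_2R^2,\qquad
\int\rho\,r^4{\cal P}_2\,d^3x=-\kappa MJ_2R^4 .
\]
For $r'<r$ the coefficient of ${\cal P}_2(n\cdot n')$ in $|x-x'|$ is
$r'^4/7r^3-r'^2/3r$. To first order only the degrees $0$ and $2$ occur, so outside
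the Earth:
\[
\chi=M\left(r+\frac sr\right)
+MJ_2R^2\left(\frac1{3r}-\frac{\kappa R^2}{7r^3}\right){\cal P}_2(\cos\theta).
\]
The Hessian of the first term is a combination of $\delta$ and $nn$. Since
$n\cdot e_2=O(\epsilon)$ and $n\cdot e_3=0$, it contributes to $\alpha$ only at
second order. For a function $F(r){\cal P}_2(\cos\theta)$, the $\theta\theta$ and
$\varphi\varphi$ orthonormal components of the Hessian differ by
\begin{equation}\label{hess}
3F(r)\,r^{-2}\sin^2\theta .
\end{equation}
The first term of (\ref{general}) is $-\frac12(H_{22}-H_{33})$, and the formula in
(\ref{alphaq}) follows.

Next we write the Earth as a superposition of homogeneous spheroids, with the
positive measure $d\sigma=-d\rho(a)$, which includes the jump at the surface. Over
one spheroid the integral of $r^i{\cal P}_2$ is $-\frac{8\pi}{15}\epsilon a^{i+3}$.
Therefore:
\[
\kappa R^2=\frac{\int\epsilon\,a^7d\sigma}{\int\epsilon\,a^5d\sigma},\qquad
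M=\frac{4\pi}3\int a^3d\sigma,\qquad I=\frac{8\pi}{15}\int a^5d\sigma .
\]
Since $a\le R$ we have $\kappa\le1$. Chebyshev's inequality for the non-decreasing
functions $\epsilon$ and $a^2$, followed by the Cauchy-Schwarz inequality, gives
\[
\kappa R^2\ge\frac{\int a^7d\sigma}{\int a^5d\sigma}
\ge\frac{\int a^5d\sigma}{\int a^3d\sigma}=\frac{5I}{2M}.
\]
The lower bound is approached by a homogeneous spheroid of radius
$(5I/2M)^{1/2}$ inside an envelope of vanishing density. The upper bound is
approached by a homogeneous Earth with a core that shrinks to a point, the mass of
the core being fixed by $I$. In both cases $J_2$ is fitted by the size of
$\epsilon$. This completes the proof.

For $\kappa=1$, formula (\ref{alphaq}) agrees with Eq.~(54) of \cite{Bel05}, which
concerns a homogeneous Earth and gives the amplitude $\alpha/2$.

\section{The anisotropy of space: An operational approach.}

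The value (\ref{alphaq}) would be observed if the apparatus kept its dimensions
with respect to $\bar g$ when it is turned. We now find what an elastic apparatus
does. No weak field approximation is made. Let
\[
ds^2=-N^2(dt-{\cal A})^2+\hat g
\]
be any smooth stationary metric, and let $o$ be the site of the experiment. After
a change of the scale and of the local origin of $t$, we have in normal
coordinates $y$ of $\hat g$ at $o$:
\begin{gather}
N=1+a\cdot y+\tfrac12\Phi(y,y)+O(y^3),\qquad
{\cal A}=(\omega\times y)\cdot dy+O(y^2),\nonumber\\
\hat g=\delta+h(y)+O(y^3),\qquad h_{ij}=-\tfrac13\hat R_{ikjl}\,y^ky^l .
\label{normal}
\end{gather}
The acceleration $a\ne0$ defines the vertical, $\Phi$ is the gravity gradient, and
$\omega$ is the local angular velocity of the frame.

The apparatus is a test body whose relaxed shape is the Euclidean domain
$L{\cal B}$, where ${\cal B}$ is bounded, connected and smooth. It is at rest after
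having been turned through an angle $\psi$ about the vertical. We write the
position of the material point $X\in{\cal B}$ as $y=L\,{\cal R}_\psi u(X)$, where
${\cal R}_\psi$ is that rotation. From now on components refer to the turned axes,
and a superscript $\psi$ recalls this. The essential point is that $a^\psi=a$.

In relativistic elasticity \cite{BS} the equilibria are the critical points of the
energy
\begin{equation}\label{energy}
\int_{\cal B}N\left(\rho_0+W(E)\right)d^3X,\qquad
E=\tfrac12\left(\nabla u^T\hat g\,\nabla u-\delta\right).
\end{equation}
Here $\rho_0$ is the density of the relaxed body. The stored energy $W$ is smooth,
and $W=\frac12E\cdot{\sf C}E+O(E^3)$ with ${\sf C}$ positive definite.

The body rests on a kinematic mount, which turns with it and removes exactly its
six rigid degrees of freedom. We describe the mount by six constraints
\begin{equation}\label{mount}
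\oint_{\partial{\cal B}}m_J\cdot(u-X)\,dS=0,\qquad J=1,\dots,6 .
\end{equation}
The smooth vector fields $m_J$ are arbitrary, except that no non-zero
infinitesimal rigid displacement $u-X$ may satisfy (\ref{mount}).

Two mirrors are attached at the material points $X_1$ and $X_2=X_1+l\,n$, where
$l>0$ and $|n|=1$. Let $T(\psi)$ be the time that a light ray takes to go from one
to the other and back in vacuum, read on a clock at $o$.

\begin{theorem}
For small $L$ there is a unique equilibrium close to $u=X$, and
\begin{equation}\label{T}
T(\psi)=T_0+2L^3\,\Theta(\psi)+O(L^4),
\end{equation}
uniformly in $\psi$, where $T_0=2Ll+O(L^2)$ does not depend on $\psi$. The
coefficient is
\begin{equation}\label{Theta}
\Theta=n\cdot\big(w(X_2)-w(X_1)\big)
+\frac12\int_{X_1}^{X_2}\!\big(n\cdot h^\psi(X)\,n-\Phi^\psi(X,X)\big)\,dl
-\frac{l^3}6\,|\omega^\psi\times n|^2 ,
\end{equation}
where $w$ is the unique solution of the linear problem
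\begin{equation}\label{lin}
\begin{gathered}
\sigma={\sf C}\left(\sym\nabla w+\tfrac12h^\psi\right),\qquad
\dv\sigma=\rho_0\Phi^\psi X\ \ \hbox{in }{\cal B},\\
\sigma\cdot\hbox{\rm normal}=\sum_J\Lambda_Jm_J\ \ \hbox{on }\partial{\cal B},
\qquad\oint m_J\cdot w\,dS=0 ,
\end{gathered}
\end{equation}
the six constants $\Lambda_J$ being also unknown.
\end{theorem}

The relative signal is therefore $O(L^2)$ for every shape, material and mount of
this class. The proof has three steps.

\medskip
i) {\it The equilibrium.} We use the implicit function theorem, as in
\cite{BS,Valent}. In the coordinates $Y={\cal R}_\psi^{-1}y/L$, the function $N$
and the components of $\hat g$ depend smoothly on $(L,\psi)$, including at $L=0$,
where they are $1$ and $\delta$. Consider the Euler-Lagrange equations of
(\ref{energy}), their natural boundary conditions with multipliers $\Lambda_J$,
and the constraints. They define a smooth map from
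$(u,\Lambda)\in{\cal C}^{2,1/2}(\bar{\cal B})\times\mathbb R^6$ to
${\cal C}^{0,1/2}(\bar{\cal B})\times{\cal C}^{1,1/2}(\partial{\cal B})\times\mathbb R^6$,
which depends smoothly on $(L,\psi)$. It vanishes at $L=0$, $u=X$, $\Lambda=0$.
Its derivative at that point is the linear operator in (\ref{lin}).

We use the following classical consequence of Korn's inequality and of Schauder's
estimates \cite{Valent}. In these spaces the linear traction problem is solvable
exactly when the loads have zero resultant and zero moment, and its solution is
unique up to an infinitesimal rigid displacement. By our assumption on the $m_J$,
there is exactly one choice of the $\Lambda_J$ that balances given loads. The
constraints then fix the rigid displacement. Hence the derivative is an
isomorphism, and we obtain a locally unique solution, smooth in $(L,\psi)$.

\medskip
ii) {\it Its dependence on $\psi$.} Write $u=X+Lu_1+L^2u_2+O(L^3)$. By
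(\ref{normal}) the equations of order $L$ involve the field only through $a$, so
$u_1$ does not depend on $\psi$. The equations of order $L^2$ are linear in $u_2$
and have two kinds of sources. The first kind is built from $a$ and $u_1$, and
does not depend on $\psi$. The second consists of the force
$-\rho_0\Phi^\psi X$ and the strain $\frac12h^\psi$. Thus $u_2-w$ does not depend
on $\psi$.

\medskip
iii) {\it The light.} By Fermat's principle a ray makes
$\int(N^{-1}d\hat s+{\cal A})$ stationary. At $L=0$ the rays are straight lines,
which have no conjugate points. Hence the travel time divided by $L$ is smooth in
$L$, in $\psi$ and in the end points.

Consider for the moment two fixed points with separation $l\,n$ in the coordinates
$Y$. Let $z$ be the transverse deviation of the ray from the segment joining them,
which is $O(L)$. After an integration by parts, the terms of order $L^2$ that
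contain $z$ are
\[
\int\left(\tfrac12|z'|^2-L\,(a_\perp\pm2\omega\times n)\cdot z\right)dl ,
\]
where $a_\perp$ is the part of $a$ orthogonal to $n$, and the sign is that of the
direction of travel. The stationary value is
$-L^2l^3|a_\perp\pm2\omega\times n|^2/24$. The integral of ${\cal A}$ along the
segment itself cancels in the round trip. Therefore:
\begin{align}
\frac{T}{2L}={}&l-L\int a\cdot Y\,dl
+L^2\int\left((a\cdot Y)^2-\tfrac12\Phi^\psi(Y,Y)+\tfrac12n\cdot h^\psi n\right)dl
\nonumber\\
&-\frac{L^2l^3}{24}\left(|a_\perp|^2+4|\omega^\psi\times n|^2\right)+O(L^3).
\label{light}
\end{align}
We now put the end points at $u(X_1)$ and $u(X_2)$. By step ii), the terms up to
order $L^2$ that depend on $\psi$ are those of (\ref{Theta}). This proves
Theorem 3.

\medskip
As a check, on a diameter of a disk rotating in flat space-time we have $a=0$ and
$\Phi(n,n)=-\Omega^2$. With $l=1$, Eq.~(\ref{light}) gives $1-\Omega^2L^2/8$. This
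agrees with the chord $L\cos(\Omega L/2)$ followed by the light in the inertial
frame.

Notice also that the result does not depend on the use of normal coordinates to
place the supports. A ruler can be ambiguous by $O(L^3)$ in a curved space. Such a
change adds $O(L^2)$ to the right-hand side of (\ref{mount}). It therefore adds a
rigid displacement to $w$, which leaves $\Theta$ unchanged.

We now solve (\ref{lin}) for an isotropic ball of diameter $L$, centered at $o$,
with Lam\'e constants $\lambda$ and $\mu$. The mirrors are at the ends of a
horizontal diameter, and the bore is taken to be infinitely thin. Thus ${\cal B}$
has radius $b=1/2$, and $l=1$. The force $-\rho_0\Phi X$ has zero resultant and
zero moment, so $\Lambda_J=0$ and the mount drops out.

The traces of $\Phi$ and of the Ricci tensor $\hat R$ contribute only a constant to
$\Theta$. By linearity it is enough to take $\rho_0\Phi=f_1S$ and $\hat R=f_2S$,
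with $S$ symmetric and trace-free. Put $V=X\cdot SX$ and
$\Sigma=X\,(SX)+(SX)\,X$. In three dimensions $\hat R$ determines the Riemann
tensor, and
\[
h=-\tfrac13f_2\left(V\delta+|X|^2S-\Sigma\right).
\]
We look for a solution, up to a rigid displacement, of the form
\[
w=\left(A-\tfrac13f_2\right)|X|^2SX+\left(B+\tfrac16f_2\right)VX+Cb^2SX .
\]
Its strain is:
\[
\sym\nabla w+\tfrac12h=(A+B)\Sigma
+\left((A-\tfrac12f_2)|X|^2+Cb^2\right)S+BV\delta .
\]
The trace of the strain is $(2A+5B)V$, and its divergence is $(7A+7B-f_2)SX$. The
equilibrium equation, and the vanishing of the coefficients of $VX$ and $SX$ in
the surface traction, give:
\begin{gather*}
2\lambda(2A+5B)+2\mu(7A+7B-f_2)=f_1,\\
\lambda(2A+5B)+2\mu(A+2B)=0,\qquad 2A+B+C=\tfrac12f_2 .
\end{gather*}
Hence, with $\nu$ the Poisson ratio,
\[
A=\beta\left(\frac{f_1}{2\mu}+f_2\right),\qquad
\beta=\frac{5\lambda+4\mu}{19\lambda+14\mu}=\frac{2+\nu}{7+5\nu}.
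\]
The radial displacement at $X=bn$ is $-b^3(A-\frac13f_2)\,n\cdot Sn$. For $f_2=0$
this is the classical tidal deformation \cite{Love}. Along a diameter $h\,n=0$ and
$\int\Phi(X,X)\,dl=\Phi(n,n)/12$.

Let $T_2$ and $T_3$ be the round-trip times with the diameter pointing south and
east. The measured anisotropy $\alpha=(T_3-T_2)/T_2$ is then:
\begin{equation}\label{ball}
\boxed{\begin{aligned}
\alpha=L^2\bigg[&\left(\frac{\beta\rho_0}{8\mu}+\frac1{24}\right)(\Phi_{22}-\Phi_{33})
+\frac{3\beta-1}{12}\,(\hat R_{22}-\hat R_{33})\\
&-\frac16\,(\omega_2^2-\omega_3^2)\bigg]+O(L^3).
\end{aligned}}
\end{equation}
The terms in $\Phi$ are the counterparts for a ball of those found for a rod in
\cite{Ratzel}. The term in $\hat R$ is the effect of forcing a Euclidean body into
the curved space $\hat g$. The last term comes from the Coriolis bending of the
rays.

\section*{Conclusion}

Section 2 showed that an oblate or rotating Earth has no Principal transformation.
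The value $2.5\times10^{-12}$ of \cite{BM} thus belongs to no model that includes
the interior.

For the quo-harmonic anisotropy of Section 3 we take, as in \cite{BM},
$M=0.00444$\,m, $R=6378164$\,m, $\Omega=2.434\times10^{-13}\,{\rm m}^{-1}$ and
$J_2=0.0010826$. With the observed $I/MR^2=0.33$ we have $0.825\le\kappa\le1$, and
at $45^\circ$ Eq.~(\ref{alphaq}) gives:
\begin{equation}\label{num1}
3.30\times10^{-13}\le\alpha\le3.44\times10^{-13}.
\end{equation}
These are bounds on the first order term. The terms of second order have the scale
$\epsilon^2M/R\approx8\times10^{-15}$. Lateral variations of the density are not
included, but they can be inserted in (\ref{general}).

For the resonator of Section 4, the field (\ref{ghat}) has
$N=1-U-\frac12\Omega^2\varpi^2$, so that $\Phi=-K-\Omega^2\Pi$ and
$\omega=\Omega k$. Using (\ref{hess}) we find, to first order in the flattening,
\[
\Phi_{22}-\Phi_{33}=\left(\frac{3MJ_2}{R^3}+\Omega^2\right)\sin^2\theta,\qquad
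\hat R_{22}-\hat R_{33}=\left(\frac{3MJ_2}{R^3}+3\Omega^2\right)\sin^2\theta ,
\]
and $\omega_2^2-\omega_3^2=\Omega^2\sin^2\theta$. The leading term of (\ref{ball})
becomes:
\begin{equation}\label{earth}
\alpha=L^2\sin^2\theta\left[
\left(\frac{\beta\rho_0}{8\mu}+\frac\beta4-\frac1{24}\right)
\left(\frac{3MJ_2}{R^3}+\Omega^2\right)
+\left(\frac\beta2-\frac13\right)\Omega^2\right].
\end{equation}
Fused silica has $\nu=0.17$ and a transverse sound speed of $3.76$\,km/s, so that
$\beta=0.276$ and $\rho_0/\mu=6.4\times10^9$. We get:
\begin{equation}\label{num2}
\alpha=2.5\times10^{-17}\left(\frac{L}{1\,{\rm m}}\right)^2\sin^2\theta .
\end{equation}
For $L=0.3$\,m at $45^\circ$ this is $1.1\times10^{-18}$. Almost all of it is the
Newtonian deformation. The terms of (\ref{earth}) that do not contain $\rho_0/\mu$
amount to $-8\times10^{-27}(L/1\,{\rm m})^2\sin^2\theta$. In a real laboratory
nearby masses modify $\Phi$, and its local value should be used in (\ref{ball}).

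The two predictions differ in kind, since (\ref{num1}) does not depend on the size
of the apparatus and (\ref{num2}) vanishes with it. By Theorem 3, a signal
independent of $L$ cannot follow from General Relativity and elasticity. This
applies to every choice of $\bar g$, including that of \cite{Soler}. Such a signal
requires a separate postulate about matter.

For the quo-harmonic metric that postulate can now be tested without choosing a
density profile. At the colatitude $37^\circ$ of the experiment of Herrmann et
al.\ \cite{Herrmann}, Theorem 2 gives $\alpha$ between $1.49\times10^{-13}$ and
$1.59\times10^{-13}$. This would be the amplitude of the relative beat frequency
of their crossed resonators, at twice the frequency of the turntable. They report
that this amplitude is below $3\times10^{-16}$, about $500$ times smaller. No
stratified interior can remove the discrepancy. For a ball as large as their
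$55$\,mm spacer, Eq.~(\ref{num2}) gives $3\times10^{-20}$, which is consistent with
their null result.

\end{document}
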